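# Coherent exciton transport in dendrimers of any size: revivals, resonances and exact limiting probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the long time problem for continuous-time quantum walks on dendrimers of arbitrary generation $G$ and functionality $f\ge3$. The key is a complete list of the coincidences between eigenvalues of different families of modes. They occur only for $f=3$ and $f=4$. Perfect revivals occur only for $G=1$, and for $G=2$ from the central node when $f=s^2+s+1$ with integer $s$. We obtain all limiting probabilities and determine, for every initial node, which nodes of a generation share the same value. The cluster number proposed by Mülken, Bierbaum and Blumen for $f=3$ turns out to fail at $G=9$, and we give the formula which replaces it. We also derive sharp confinement bounds and the exact large-$G$ limit of the averaged return probability, which lies strictly above its Cauchy–Schwarz bound.

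## I. Introduction

Dendrimers are regularly branched macromolecules which have attracted attention as light harvesting antennae. Mülken, Bierbaum and Blumen [1] modelled their coherent exciton dynamics by continuous-time quantum walks (CTQWs). For $f=3$ they found perfect revivals from the center when $G\le2$. Their numerical work, which extends to $G=6$, showed imperfect revivals in larger dendrimers, poor transport from the periphery, and clusters of nodes with equal limiting probability (LP). They observed that each cluster lies within one generation, and gave $(G^2+G+6)/2$ as the number of clusters for a peripheral start and $G\ge5$. They also bounded the averaged return probability from below by means of the spectrum. Later work [2,3], reviewed in [4], related the poor transport to highly degenerate eigenvalues.

The eigenmodes of dendrimers are known [5–7] and fall into $G+1$ families. This does not suffice for the LPs, because modes of different families interfere in the long time average whenever their eigenvalues coincide. For the adjacency matrix such coincidences follow a divisibility rule [8], which does not carry over to the connectivity matrix. Exact LPs are known for paths and cycles [9], and their trace for stars and double stars [10].

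In this paper we classify the coincidences (Result 1). We then treat revivals, confinement, clusters and averaged probabilities for all $f$ and $G$ (Results 2–5). All derivations are analytic.

## II. Quantum walks and their long time averages

The Hamiltonian of the CTQW is the connectivity (Laplacian) matrix $\mathbf A$ of the graph. Let $\mathbf E_\lambda$ project on the eigenspace of the eigenvalue $\lambda$. The transition amplitude and probability are
$$\alpha_{k,j}(t)=\sum_\lambda e^{-i\lambda t}\langle k|\mathbf E_\lambda|j\rangle,\qquad \pi_{k,j}(t)=|\alpha_{k,j}(t)|^2 .$$
The LP is the long time average of $\pi_{k,j}(t)$,
$$\chi_{k,j}=\sum_\lambda\langle k|\mathbf E_\lambda|j\rangle^2. \tag{1}$$

## III. Topology & spectrum of dendrimers

Set $b=f-1$. Generation $g$ contains $N_0=1$ or $N_g=fb^{g-1}$ nodes, and there are $N=(fb^G-2)/(b-1)$ nodes in all. A node of generation $g$ has *height* $h=G+1-g$, so that peripheral nodes have height 1. A *branch of height $n$* consists of a node of height $n$ and its descendants. A node of height $n+1$ has $b_n$ children, where $b_n=b$ for $n<G$ and $b_G=f$.

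### A. Eigenmodes

We recall the construction of [5–7]. With $x=f-\lambda$, define
$$D_{-1}=0,\quad D_0=1,\quad D_{n+1}=xD_n-bD_{n-1},$$
$$P_n=D_n-bD_{n-1},\qquad Q=D_G+D_{G-1}.$$
The $P_n$ obey the same recursion, with $P_0=1$ and $P_1=1-\lambda$. The amplitudes $P_{h-1}$ at height $h$ therefore solve the eigenvalue equation from the periphery inwards. This gives two kinds of modes.

*Modes of level $n$*, for $1\le n\le G$. Choose a root of $P_n$ and a node of height $n+1$. On the $b_n$ branches below this node, take $P_{h-1}$ times coefficients which sum to zero, one coefficient for each branch. Elsewhere the mode vanishes. Each root gives $M_n=(b_n-1)N_{G-n}$ independent modes.

*Radial modes.* Take $P_{h-1}$ on the whole dendrimer. The equation at the center reads $xP_G-fP_{G-1}=(x-f)Q=0$.

Modes of different levels are orthogonal to each other and to the radial modes, because a mode of level $n$ sums to zero over each generation. Since $G+1+\sum_n nM_n=N$, the list is complete.

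The squared norms on one branch and on the whole dendrimer are
$$W_n=\sum_{h=1}^n b^{n-h}P_{h-1}^2,\qquad W_*=P_G^2+fW_G .$$
Induction on $n$ gives
$$P_n^2-xP_nP_{n-1}+bP_{n-1}^2=b^n\lambda,$$
$$(4b-x^2)W_n=b^n(2n\lambda+1-b)-P_n^2+bP_{n-1}^2.$$
At a root of $Q$ the first identity yields $P_G^2=f^2b^G/(f+x)$. Hence, at the roots of $P_n$ and of $Q$ respectively,
$$(4b-x^2)W_n=b^n[(2n+1)\lambda-b+1],\qquad (4b-x^2)W_*=fb^G\lambda\Big[2G+1+\frac{b-1}{f+x}\Big]. \tag{2}$$
For $\lambda=0$ one has $W_*=N$.

$P_n$ is the characteristic polynomial of the $n\times n$ tridiagonal matrix $X_n$ with off-diagonal elements $\sqrt b$ and a single nonzero diagonal element, $(X_n)_{11}=b$. Its normalized eigenvectors have squared components $b^{n-h}P_{h-1}^2/W_n$, so
$$\sum_{P_n=0}\frac{P_{h-1}^2}{W_n}=b^{h-n}\qquad(h\le n). \tag{3}$$
We call the root of $P_n$ with the smallest $\lambda$ its *slowest* root. Three facts will be used.

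(a) By strict interlacing, the slowest root decreases strictly with $n$. At the slowest root of $P_n$ one has $P_l>0$ for all $l<n$.

(b) All other roots of $P_n$ lie in the *band* $|x|<2\sqrt b$, since $X_n$ is a positive rank-one perturbation of a matrix with spectrum in the band. All roots of $Q$ lie in the band as well, since $|D_G|\ge\sqrt b\,|D_{G-1}|>0$ outside it.

(c) $P_n=1$ at $\lambda=0$. Its roots $\lambda$ are thus algebraic units: the product of their conjugates is $\pm1$.

### B. Coinciding eigenvalues

**Result 1.** *No root of $Q$ is a root of any $P_n$. The only roots shared by two different $P_n$ are the following resonances.*

| $f$ | $\lambda$ | root of $P_n$ exactly when |
|---|---|---|
| 3 | $1$ | $n\equiv1 \pmod 4$ |
| 3 | $2\pm\sqrt3$ | $n\equiv2 \pmod{12}$ |
| 4 | $1$ | $n\equiv1 \pmod 6$ |

Additional eigenvectors with $\lambda=1$ are familiar from the general theory of trees [11]. What matters here is that the list is complete. We use Kronecker's theorem, as is customary for Salem-type polynomials [12]: an algebraic integer whose conjugates all have modulus one is a root of unity.

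Let $\lambda$ be a root of $P_n$ and also of $Q$ or of some $P_{n'}$ with $n'>n$. The same then holds for all its conjugates. By (a) and (b), all of them lie in the band, so they exceed $(\sqrt b-1)^2$. For $b\ge4$ this contradicts (c).

For $b=2,3$ write $x=2\sqrt b\cos\theta$ with $0<\theta<\pi$, so that $D_l=b^{l/2}\sin[(l+1)\theta]/\sin\theta$. Then $P_n=0$ becomes
$$\sin(n+1)\theta=\sqrt b\,\sin n\theta. \tag{4}$$
Thus $z=e^{i\theta}$ solves $z^{2n+2}-\sqrt b\,z^{2n+1}+\sqrt b\,z-1=0$ and is an algebraic integer. The number $\zeta=z^2$ satisfies $\zeta+\zeta^{-1}=x^2/b-2$, so all its conjugates have modulus one. Hence $\zeta$ is a root of unity.

Put $\eta=\zeta^n$ and $\xi=\zeta^{n+1}$. Squaring (4) gives
$$2-\xi-\xi^{-1}=b\,(2-\eta-\eta^{-1}).$$
Here $\eta\ne1$, since otherwise $\zeta=1$. The relation holds for all conjugates, so every conjugate of $\eta$ has real part at least $1-2/b\ge0$.

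This forces the order $M$ of $\eta$ to be 4 or 6. Indeed, $M=2$ is impossible. For any other $M$, the exponent $(M-1)/2$, $M/2-1$ or $M/2-2$ (for $M$ odd, $M\equiv0$ or $M\equiv2$ mod 4) is coprime to $M$ and gives a primitive root with negative real part. Three cases remain.

- $b=2$, $M=4$. Then $\xi=-1$, $\zeta=\pm i$ and $x^2=4$, so $\lambda\in\{1,5\}$.
- $b=2$, $M=6$. Then $\xi=\pm i$, $\zeta$ has order 12 and $x^2=(1\pm\sqrt3)^2$, so $\lambda\in\{2\pm\sqrt3,\,4\pm\sqrt3\}$.
- $b=3$, $M=6$. Then $\xi$ has order 3, and $\zeta=\xi/\eta$ has order 6 because $\zeta=-1$ is incompatible with $\eta=\zeta^n$. So $x^2=9$ and $\lambda\in\{1,7\}$.

Only $1$ and $2\pm\sqrt3$ are units. Up to conjugation they correspond to $\theta=\pi/\nu$ with $\nu=4,12,6$ in the three cases, and they first occur as roots at $n_0=1,2,1$. Since $P_{n_0+l}$ is a nonzero multiple of $D_{l-1}$, it vanishes exactly when $\nu$ divides $l$. Finally, for $\theta=\pi/\nu$ the numbers $D_G$ and $D_{G-1}$ never have opposite signs and never both vanish. Hence $Q\neq0$, which proves Result 1.

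All degeneracies follow. Radial eigenvalues are simple. Any other eigenvalue has degeneracy $\sum_{n\in\mathcal N}M_n$, where $\mathcal N=\{n\le G:P_n(\lambda)=0\}$. For $f=3$, the fraction of modes with $\lambda=1$ tends to $4/15$, whereas level 1 alone gives $1/4$.

### C. Spectral projectors

Let $k$ and $j$ have heights $h$ and $h'$. Let $m\ge\max(h,h')$ be the height of the smallest branch containing both, with $m=G+1$ for the whole dendrimer. The chemical distance between $k$ and $j$ is $2m-h-h'$.

The projector on coefficient vectors of sum zero has diagonal elements $1-1/b_n$ and off-diagonal elements $-1/b_n$. Levels $n\ge m$ contribute the former, level $m-1$ the latter, and lower levels nothing. Therefore
$$\langle k|\mathbf E_\lambda|j\rangle=P_{h-1}P_{h'-1}\,a_\lambda(m). \tag{5}$$
For radial eigenvalues $a_\lambda=1/W_*$. For all others,
$$a_\lambda(m)=\tau_{m-1}-\frac{[m-1\in\mathcal N]}{b_{m-1}W_{m-1}},\qquad \tau_n=\sum_{n'\in\mathcal N,\ n'>n}\frac{1-1/b_{n'}}{W_{n'}}, \tag{6}$$
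where $[\cdot]$ is 1 if the condition holds and 0 otherwise. If $m=\max(h,h')$, level $m-1$ drops out of (5) through the factor $P_{m-1}$, as it should.

By Result 1 the elements of $\mathcal N$ are at least 4 apart. Since $W_{n+1}\ge bW_n$ and $\tau_G=0$, we have
$$0\le\tau_n<\frac1{2b_nW_n}\qquad(n\in\mathcal N), \tag{7}$$
because $\tau_n\le 1/[(b^4-1)W_n]$ and $b^4-1>2b$.

## IV. Transport on dendrimers

### A. Perfect revivals

**Result 2.** *One has $\pi_{j,j}(t)=1$ for some $t>0$ if and only if $G=1$, or $G=2$, $j$ is the center and $f=s^2+s+1$ for an integer $s\ge1$.*

We start from a standard criterion [13]. A revival requires equal phases $e^{-i\lambda t}$ for all $\lambda$ with $\mathbf E_\lambda|j\rangle\ne0$. These include $\lambda=0$, so the others have rational ratios. The set is also closed under conjugation. The sum of the conjugates of such a $\lambda>0$ is then both rational and a positive rational multiple of $\lambda$. Hence $\lambda$ is rational, and thus an integer. Conversely, integer eigenvalues give a revival at $t=2\pi$.

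For $G=1$ the eigenvalues are $0$, $1$ and $f+1$, so every node revives. Let $G\ge2$. If $j$ is not the center, the slowest root of $P_G$ contributes by (a). It lies in $(0,1)$, so there is no revival.

If $j$ is the center, the contributing eigenvalues are exactly the radial ones. For $G=2$, the polynomial $Q=x^2+x-b$ has integer roots exactly when $b=s(s+1)$. The nonzero eigenvalues are then $s^2+1$ and $(s+1)^2+1$. The case $s=1$ is the revival found in [1].

Now let $G\ge3$, and suppose that the $G$ distinct roots $x_i$ of $Q$ are integers. At $x=-f$ one has $D_l=(-1)^l(1+b+\dots+b^l)$, so
$$\prod_i(f+x_i)=b^G .$$
Modulo a prime dividing $b$, we have $Q\equiv x^{G-1}(x+1)$ and $f\equiv1$. Such a prime therefore divides only one of the positive factors $f+x_i$. It follows that $f+x_i=e_i^{\,G}$ with distinct positive integers $e_i$.

By (b), all the numbers $e_i^{G/2}$ lie in the open interval $(\sqrt b-1,\sqrt b+1)$. But two of the $e_i$ differ by at least 2, and then so do their powers $e_i^{G/2}$. This contradiction completes the proof.

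### B. Confinement of off-center excitations

**Result 3.** *Let the initial node have height $h'$ and lie in a branch of height $n\le G$. The probability to be outside this branch is at most $b^{h'-n}$ at all times. Its long time average is at least $(b_n-1)\,b^{h'-n}/(4b_n^2)$.*

For the upper bound, split $|j\rangle$ into its average over the $b^{n-h'}$ nodes of height $h'$ in the branch and a remainder. The remainder is a combination of modes of levels below $n$ which are supported in the branch, so it never leaves. The average has squared norm $b^{h'-n}$.

For the lower bound, sum (1) over the $b_n-1$ sister branches, where $m=n+1$, and keep only the roots of $P_n$. On each sister branch the factors $P_{h-1}^2$ add up to $W_n$. By (6) and (7), $|a_\lambda(n+1)|\ge1/(2b_nW_n)$. The sum rule (3) then gives the claim.

For fixed $f$, a peripheral excitation is thus found beyond its main branch with a mean probability of exact order $1/N$. The classical long time value tends to $1-1/f$.

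### C. Long time limit

Equations (1) and (5) give every LP:
$$\chi_{k,j}=\chi(h,m)\equiv\sum_\lambda P_{h-1}^2P_{h'-1}^2\,a_\lambda(m)^2. \tag{8}$$

**Result 4.** *Fix the initial node and a height $h$. Put $m_0=\max(h,h')$ and $h_0=\min(h,h')$. Then $\chi(h,m)$ decreases strictly in $m=m_0,\dots,G+1$, with one exception. For $f=3$ and $m_0\le G-1$ one has $\chi(h,m_0)=\chi(h,m_0+1)$, unless*

1. *$m_0\equiv1 \pmod 4$, $m_0\le G-4$ and $h_0\not\equiv2\pmod 4$, or*
2. *$m_0\equiv2 \pmod{12}$, $m_0\le G-12$ and $h_0\not\equiv3\pmod{12}$.*

*In these two cases the first step is strict as well.*

We compare (8) term by term. Radial terms do not depend on $m$. For the other terms and $m\le G$, Eq. (6) gives
$$a_\lambda(m)^2-a_\lambda(m+1)^2=\begin{cases}\dfrac1{W_m}\Big(2\tau_m+\dfrac{1-2/b_m}{W_m}\Big), & m\in\mathcal N,\\[3mm] \dfrac1{bW_{m-1}}\Big(\dfrac1{bW_{m-1}}-2\tau_{m-1}\Big), & m-1\in\mathcal N,\\[3mm] 0, & \text{otherwise.}\end{cases} \tag{9}$$
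The first line is nonnegative, and the second is positive by (7).

If $m>m_0$, the slowest root of $P_{m-1}$ makes the decrease strict, by (a). If $b_m>2$, the slowest root of $P_m$ does so.

There remains the case $f=3$, $m=m_0\le G-1$. The second line of (9) is now multiplied by $P_{m-1}^2=0$, and so
$$\chi(h,m)-\chi(h,m+1)=2\sum_{P_m=0}P_{m-1}^2P_{h_0-1}^2\,\frac{\tau_m}{W_m}.$$
Since $P_{m-1}\ne0$ at the roots of $P_m$, this is positive exactly when some root of $P_m$ recurs at a higher level $n\le G$ and is not a root of $P_{h_0-1}$. Result 1 turns this into conditions 1 and 2.

We now count the clusters for a peripheral start, $h'=1$, generation by generation. There are $(G+1)(G+2)/2$ pairs $(h,m)$. For $f\ge4$ each pair is a cluster of its own.

For $f=3$, the node of height $h\le G-1$ on the path from $j$ to the center merges with its sibling, unless a resonance separates them. Condition 1 separates $\lfloor(G-1)/4\rfloor$ such pairs, and condition 2 separates $\lfloor(G-2)/12\rfloor$. Hence, for all $G\ge2$,
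$$\boxed{N_C=\frac{G^2+G+4}{2}+\Big\lfloor\frac{G-1}4\Big\rfloor+\Big\lfloor\frac{G-2}{12}\Big\rfloor.} \tag{10}$$
This reproduces the numerical counts of [1]. It also explains the change seen there at $G=5$: the eigenvalue 1 returns at level 5 and separates the initial node from its sibling.

For every $G\ge9$, Eq. (10) exceeds $(G^2+G+6)/2$, and the excess grows as $G/3$. So the cluster number of [1] and its observation that clusters stay within one generation cannot both hold for any $G\ge9$.

In the Appendix we prove that, for odd $G\ge9$, nodes of different generations never have the same LP. For these $G$, Eq. (10) is therefore exactly the number of distinct LPs. At $G=9$ there are 49 clusters, not 48.

### D. Averaged probabilities

Let $\overline\pi(t)=N^{-1}\sum_j\pi_{j,j}(t)$, with long time average $\overline\chi$. The Cauchy–Schwarz bound of [1] averages to $\overline\chi\ge\chi_{\rm lb}=\sum_\lambda\rho(\lambda)^2$, where $N\rho(\lambda)$ is the degeneracy of $\lambda$ [2].

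As $G\to\infty$, a typical node sees the canopy tree, whose pure point spectrum was studied by Aizenman and Warzel [14]. Accordingly we define
$$\alpha_h(t)=\Big(1-\frac1b\Big)\sum_{n\ge h}\sum_{P_n=0}\frac{P_{h-1}^2}{W_n}e^{-i\lambda t},\qquad \overline\pi_\infty(t)=\sum_{h\ge1}\frac{b-1}{b^h}|\alpha_h(t)|^2 .$$

**Result 5.** *For all $t$, $|\overline\pi(t)-\overline\pi_\infty(t)|\le6fG/N$. Consequently*
$$\lim_{G\to\infty}\overline\chi=\frac{(b-1)^3}{b^2}\sum_{h\ge1}b^{-h}\sum_\lambda P_{h-1}^4\Big(\sum_{n\ge h,\ P_n(\lambda)=0}\frac1{W_n}\Big)^2. \tag{11}$$
*The limit of $\chi_{\rm lb}$ is strictly smaller for every $f$. It equals $(1-2/f)^2$ if and only if $f\ge5$.*

For a node $j$ of height $h\le G$, the amplitudes $\alpha_{j,j}$ and $\alpha_h$ share all terms with $n<G$. By (3), the remaining terms have total weight $b^{h-G}$ in each. The two probabilities therefore differ by at most $4b^{h-G}$.

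A fraction $fb^{G-h}/N$ of the nodes has height $h$, so these errors add up to at most $4fG/N$. The central node contributes at most $1/N$. Replacing the fractions by $(b-1)b^{-h}$ costs at most $b^{-G}\le f/N$. This proves the uniform estimate, and averaging over time gives (11).

Next, $M_n/N\to\rho_n=(b-1)^2b^{-n-1}$. Since $\sum_n n\rho_n=1$, no weight is lost in the limit. Without resonances one obtains $\sum_n n\rho_n^2=(1-2/f)^2$, a value which already follows from the known mode counting. A resonant eigenvalue with first level $n_0$ and period $\nu$ replaces $\sum_i\rho_{n_0+i\nu}^2$ by $(\sum_i\rho_{n_0+i\nu})^2$. Thus
$$\lim_{G\to\infty}\chi_{\rm lb}=\Big(1-\frac2f\Big)^2+\sum_{\lambda\ \rm resonant}\frac{2\rho_{n_0}^2\,b^{2\nu}}{(b^\nu-1)^2(b^\nu+1)}. \tag{12}$$
For $f=3$ this is $\frac19+\frac{32}{3825}+\frac{2^{20}}{4095^2\cdot4097}\approx0.1195$. For $f=4$ it is approximately $0.2505$.

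The term $h=n=1$ of (11) alone equals $(1-1/b)^3$. This exceeds (12) for $f=3$ and $f=4$, where it is $1/8$ and $8/27$. For $f\ge5$ it exceeds (12) because $(b-1)(b+1)^2>b^3$.

## V. Conclusions

The long time behavior of CTQWs on dendrimers is controlled by a short list of resonances, which exist only for $f=3$ and $f=4$. We have determined all degeneracies, all perfect revivals, the ordering of the LPs within each generation, and the large-$G$ limit of the averaged return probability. Resonances of periods 4 and 12 keep breaking up the clusters of trifunctional dendrimers as these grow, which calculations with $G\le8$ cannot reveal.

One point remains open. We have excluded accidental equalities between LPs of *different* generations only for $f=3$, a peripheral start and odd $G\ge9$. In the other cases our cluster numbers count each generation separately.

## Appendix: Different generations have different LPs

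Let $f=3$, let $G\ge9$ be odd, and let $h'=1$. We write $g=G+1-h$, $\delta=\delta_{h,1}$, $\epsilon_n=1/(2n+1)$ and $\epsilon=\epsilon_G$. Define
$$S_n(h)=\sum_{P_n=0}\frac{P_{h-1}^2}{W_n^2},\qquad S_*(h)=\sum_{\rm radial}\frac{P_{h-1}^2}{W_*^2}.$$
Expanding (8) gives
$$\chi(h,m)=S_*(h)+\sum_{n=\max(h,m-1)}^Gc_n^2S_n(h)+R. \tag{A1}$$
Here $c_n=\pm1/2$ for $n<G$, while $c_G=2/3$ for $m\le G$ and $c_G=-1/3$ for $m=G+1$. The remainder $R$ collects the resonant terms $2c_nc_{n'}P_{h-1}^2/(W_nW_{n'})$ with $n+4\le n'\le G$. It vanishes for $m\ge G$.

We first separate most LPs by the power of 2 which they contain, and then the rest by their size.

### 1. Closed forms

By (2), at a root of $P_n$,
$$\frac1{W_n}=\frac{\epsilon_n}{2^n}\Big[x_n+x-\frac{x_n^2-8}{x_n-x}\Big],\qquad x_n=3-\epsilon_n .$$
Averaging with the spectral weights of $X_n$ at site $h$ yields $S_n(h)=2^{h+1-2n}\sigma_n$, where
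$$\sigma_n=\epsilon_n\Big[\frac{x_n}2+\delta-\frac{x_n^2-8}2\,r_n\Big],\qquad r_n=\frac{P_{h-1}D_{n-h}}{P_n}\Big|_{x_n}. \tag{A2}$$
The quantity $r_n$ is the diagonal element of $(x_n-X_n)^{-1}$.

Similarly, at a root of $Q$, with $x_*=-3-\epsilon$,
$$\frac{3\cdot2^G}{\epsilon W_*}=\frac{(x^2-8)(x+3)}{(x-3)(x-x_*)}=x+6+x_*+\frac{A_1}{x-3}+\frac{A_2}{x-x_*}, \tag{A3}$$
where $A_1=6/(3-x_*)$ and $A_2=\epsilon(x_*^2-8)/(3-x_*)$.

The radial modes form a tridiagonal problem with spectral weights $N_gP_{h-1}^2/W_*$. The weight at $\lambda=0$ is $N_g/N$. Averaging (A3) over the other modes gives
$$S_*(h)=\frac1{N^2}+\frac{\epsilon\,T_g}{3\cdot2^GN_g},\qquad T_g=2\delta+6+x_*-A_1\Lambda_g-A_2r_*-A_3\frac{N_g}N, \tag{A4}$$
where $A_3=9+x_*+A_2/(3-x_*)$. The diagonal resolvent element is now
$$r_*=\frac{P_{h-1}C_g}{(x-3)Q}\Big|_{x_*},\qquad C_0=1,\quad C_g=D_g-D_{g-2}.$$

The quantity $\Lambda_g$ is the weighted sum of $1/\lambda$ over $\lambda\ne0$. It equals the energy of the electrical flow with sources $N_g^{-1/2}$ on generation $g$ and a uniform sink. Summing over the layers of bonds gives
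$$\Lambda_g=\frac{N_g}{N^2}\Big[\sum_{i=1}^g\frac{(N_i-2)^2}{N_i}+\sum_{i=g+1}^G\frac{(N+2-N_i)^2}{N_i}\Big]. \tag{A5}$$

### 2. Powers of two

Let $v$ denote the exponent of 2 in a rational number. Two rationals are congruent mod $2^s$ if their difference has $v\ge s$.

**The terms $\sigma_n$.** For $x=2y$ with $v(y)\ge0$, set $d_l=2^{-\lceil l/2\rceil}D_l$ and $p_l=2^{-\lceil l/2\rceil}P_l$. Both sequences obey
$$d_{2i+1}=yd_{2i}-d_{2i-1},\qquad d_{2i+2}=2yd_{2i+1}-d_{2i},$$
with $d_0=p_0=1$, $d_1=y$ and $p_1=y-1$. They therefore have $v\ge0$, and their parities depend only on that of $y$. Both are odd for even $l$. If $y$ is even, every $p_l$ is odd.

At $x_n$ we have $y=1+n\epsilon_n\equiv n+1\pmod2$, so $p_n$ is odd. For even $n$, $r_n=p_{h-1}d_{n-h}/p_n$. For odd $n$, $v(r_n)\ge-1$ and $v(x_n^2-8)=3$. Hence (A2) gives
$$\sigma_n\equiv n+1+\delta\pmod2,\qquad \sigma_{G-1}\equiv G+\delta+2\omega\pmod4, \tag{A6}$$
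where $\omega$ is the parity of $p_{h-1}d_{G-1-h}$ at odd $y$.

**The radial term.** Modulo 8 we have $x_*\equiv2G$, $A_1\equiv6$ and $A_2\equiv4$. In particular $y$ is odd at $x_*$. Moreover,
$$Q=2^{(G-1)/2}(2d_G+d_{G-1}),\qquad C_g=2^{\lceil g/2\rceil-1}(2d_g-d_{g-2})\quad(g\ge1).$$
Hence $v(r_*)\ge0$ for all $g$, and $r_*\equiv\omega\pmod2$ for $g\ge2$.

Expand (A5), using $N\equiv-2\pmod{2^G}$ and $\sum_{i=1}^g1/N_i=2/3-1/N_g$ for $g\ge1$. Modulo 8 this gives
$$\Lambda_g\equiv-1-N_g\Big(g+\frac1{12}\Big)\quad(g\ge1),\qquad \Lambda_0\equiv-\frac34,\qquad \frac{N_g}N\equiv-\frac{N_g}2 .$$
Put $Z=A_1/12+A_3/2$. This number is even, because $2Z\equiv1+9+2\equiv0\pmod 4$. It follows that $T_0\equiv6+x_*+2A_1/3+Z-A_2r_*$ is even. For $g\ge1$,
$$T_g\equiv2\delta+2G+4+4r_*+N_g(gA_1+Z)\pmod8,$$
and the last term has $v\ge g$.

Let $\sigma_*=2^{2G-h-1}S_*(h)$. For $g\ge1$, Eq. (A4) gives $\sigma_*\equiv\epsilon T_g/18\pmod4$, where $\epsilon\equiv-1\pmod4$. Therefore
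$$\sigma_*\equiv G-\delta+2\omega\quad\begin{cases}\bmod 4,&g\ge3,\\ \bmod2,&g=2.\end{cases} \tag{A7}$$
Also, $v(\sigma_*)\ge0$ for $g=1$ and $v(\sigma_*)\ge-1$ for $g=0$.

**The resonant terms.** Extend $v$ to $\mathbb Q(\sqrt3)$. At a resonance $v(x)\ge1/2$, so $v(P_l)\ge l/2$ by the recursion. By (2), $W_n=2^{n-1}n$ with $n$ odd, or $W_n=2^{n-1}(2n-1\pm\sqrt3)$. In both cases $v(W_n)\le n-1/2$. Since $n+n'\le2G-4$, we obtain $2^{2G-h-1}R\equiv0\pmod4$.

**The sum.** By (A1), $2^{2G-h-1}\chi(h,m)$ is congruent to $\sigma_*+\sigma_{G-1}$ mod 4 when $h<G$ and $m\le G$. It equals $\sigma_*+\sigma_G/9$ when $h\le G$ and $m=G+1$, and $\sigma_*+4\sigma_G/9$ when $h=m=G$. From (A6) and (A7),
$$v\big(2^{2G-1}\chi(h,m)\big)=\begin{cases}h+1,&h\le G-2,\ m\le G,\\ h,&h\le G-1,\ m=G+1.\end{cases} \tag{A8}$$
The four remaining values have $v(2^{2G-1}\chi)\ge G$. They are
$$\chi(G-1,G-1)=\chi(G-1,G),\quad \chi(G,G),\quad\chi(G,G+1),\quad\chi(G+1,G+1). \tag{A9}$$
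An equality across generations can thus occur only within (A9), or between $\chi(h,m)$ with $m\le G$ and $\chi(h+1,G+1)$ for some $h\le G-2$.

### 3. Sizes

For $n\ge8$ put
$$w=\sqrt{x_n^2-8},\quad u_\pm=\frac{x_n\pm w}2,\quad q=\frac{u_-}{u_+},\quad \kappa=\frac{2-u_-}{2-u_+}.$$
Inserting $D_l=(u_+^{l+1}-u_-^{l+1})/w$ in (A2) gives
$$F_n(h)\equiv\frac{\sigma_n}{\epsilon_n}=\delta+u_-+\frac w2\,\frac{\kappa q^{h-1}+q^{n+1-h}-2\kappa q^n}{1-\kappa q^n}.$$
From $50/17\le x_n<3$ we get $w<1$, $1<u_-<1.07$ and $1/2<q<0.57$. Furthermore $\kappa=(2-u_-)^2/(2\epsilon_n)<n+1/2$, so $\kappa q^n<0.1$. Hence
$$F_n(h)>1,\qquad F_n(h+1)\le2F_n(h),\qquad F_n(n)<1.4. \tag{A10}$$
The first bound follows from the arithmetic–geometric mean inequality. For the second, the part of $F_n$ which is independent of $h$ is positive, and each other term at most doubles. The third uses $\kappa q^{n-1}<2\kappa q^n$.

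Let $h\le G-2$. By (A10), $S_G(h+1)\le4S_G(h)$ and $S_{G-1}(h)/4>2\epsilon\,2^{h-2G}$. Since $(8-x^2)/(3-x)\le4$ in the band, (A3) gives $1/W_*\le4\epsilon/(3\cdot2^G)$ for $\lambda\neq0$. Together with $S_*(h)\ge N^{-2}$, this yields $S_*(h+1)-S_*(h)\le\frac89\epsilon\,2^{h-2G}$. Thus
$$\chi(h,G)-\chi(h+1,G+1)>\Big(2-\frac89\Big)\epsilon\,2^{h-2G}>0 .$$
By Result 4, $\chi(h,m)>\chi(h+1,G+1)$ for all $m\le G$.

It remains to separate the values (A9). For $G\ge9$ and $g\le2$,
$$2.94<6+x_*<3,\quad 0.99<A_1<1,\quad 0<-A_2r_*<0.07,\quad 0<A_3N_g/N<0.03 .$$
Here we used $-1/(3-2\sqrt2)<r_*<0$, which follows from (b). In (A5), for $i>g$, the ratio $(N+2-N_i)^2/N^2$ lies between $1-2N_i/N$ and 1. This gives $0.93<\Lambda_1,\Lambda_2<1$ and $0.65<\Lambda_0<2/3$. Hence
$$1.9<T_1,T_2<2.2,\qquad 2.2<T_0<2.5 .$$
Subtracting $N^{-2}$ and measuring in units of $\epsilon\,2^{-G}$, Eqs. (A1), (A4) and (A10) give:

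| LP | scaled value | range |
|---|---|---|
| $\chi(G,G+1)$ | $[2F_G(G)+T_1]/9$ | below $0.56$ |
| $\chi(G+1,G+1)$ | $T_0/3$ | $(0.73,\,0.84)$ |
| $\chi(G,G)$ | $[8F_G(G)+T_1]/9$ | $(1.1,\,1.49)$ |
| $\chi(G-1,G)$ | $\frac{\epsilon_{G-1}}{\epsilon}F_{G-1}(G-1)+\frac49F_G(G-1)+\frac{T_2}{18}$ | above $1.54$ |

The four ranges are disjoint, which completes the proof.

## References

1. O. Mülken, V. Bierbaum, and A. Blumen, J. Chem. Phys. **124**, 124905 (2006); arXiv:cond-mat/0602040.
2. O. Mülken, *Inefficient quantum walks on networks: the role of the density of states*, arXiv:0710.3453.
3. E. Agliari, A. Blumen, and O. Mülken, *Dynamics of continuous-time quantum walks in restricted geometries*, arXiv:0810.1184.
4. O. Mülken and A. Blumen, Phys. Rep. **502**, 37 (2011).
5. C. Cai and Z. Y. Chen, Macromolecules **30**, 5104 (1997).
6. O. Rojo and R. Soto, Linear Algebra Appl. **403**, 97 (2005).
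7. A. Erzan and A. Tuncer, *Explicit construction of the eigenvectors and eigenvalues of the graph Laplacian on the Cayley tree*, arXiv:1806.01006.
8. D. R. DeFord and D. N. Rockmore, *On the spectrum of finite, rooted homogeneous trees*, arXiv:1903.07134.
9. C. Godsil, J. Combin. Theory Ser. A **120**, 1649 (2013).
10. A. Mohan, C. Tamon, Y. Xu, and H. Zhan, *Laziness of quantum walks on graphs*, arXiv:2608.20739.
11. R. Grone, R. Merris, and V. S. Sunder, SIAM J. Matrix Anal. Appl. **11**, 218 (1990).
12. B. H. Gross, E. Hironaka, and C. T. McMullen, J. Number Theory **129**, 1034 (2009).
13. C. Godsil, Electron. J. Combin. **18**, P23 (2011); G. Coutinho and H. Liu, SIAM J. Discrete Math. **29**, 2179 (2015).
14. M. Aizenman and S. Warzel, Math. Phys. Anal. Geom. **9**, 291 (2006).
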